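\documentclass[12pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\Bf}{\boldsymbol{f}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bu}{\boldsymbol{u}}
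\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\tB}{\widetilde{\bB}}
\newcommand{\tu}{\widetilde{\bu}}
\newcommand{\tbeta}{\widetilde{\bbeta}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tn}{\widetilde{n}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\begin{document}

\begin{center}
{\bfseries\Large A short proof of the almost sure, $L_1$- and $L_2$-growth\\[1mm]
theorems for supercritical multi-type continuous\\[2mm]
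state branching processes with immigration}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Barczy, Palau and Pap proved that a supercritical irreducible multi-type continuous
state branching process with immigration, divided by its mean growth rate, converges
almost surely, and that an $x\log x$ condition decides whether the limit is degenerate.
They also proved $L_1$- and $L_2$-convergence, treated projections on non-Perron
eigenvectors, and represented the limits by stochastic integrals.
We give a short proof of all these results under the same hypotheses.
We show that the discounted noise driving the process converges almost surely under
first moment conditions alone.
A deterministic convolution formula passes this convergence to the process, and the
necessity of the $x\log x$ condition is then read off from a single sample path.
The proof needs no discretization of time, no change of measure, and no earlier limit
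theorem for branching processes.
\end{abstract}

\section{Introduction}

The limit theory of supercritical branching processes with several types rests on the
theorem of Kesten and Stigum \cite{KS}: a normalized Galton--Watson process converges to
a random multiple of a Perron vector, and the limit is non-degenerate exactly when an
$x\log x$ moment is finite.

This note concerns the analogue for multi-type continuous state and continuous time
branching processes with immigration (CBI processes).
Such a process is the $[0,\infty)^d$-valued solution of
\begin{equation}\label{SDE}
\begin{aligned}
\bX_t &= \bX_0+\int_0^t(\bbeta+\tB\bX_\tau)\,\dd\tau
 +\sum_{\ell=1}^d\be_\ell\int_0^t\sqrt{2c_\ell X_{\tau,\ell}}\,\dd W_{\tau,\ell}\\
&\quad+\sum_{\ell=1}^d\int_0^t\!\int_{\cU_d}\!\int_0^\infty
 \bz\one_{\{\theta\leq X_{\tau-,\ell}\}}\,\tN_\ell(\dd\tau,\dd\bz,\dd\theta)
 +\int_0^t\!\int_{\cU_d}\br\,M(\dd\tau,\dd\br),
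\end{aligned}
\end{equation}
whose ingredients are described in Section \ref{sec:CBI}.
We take the matrix $\tB$ to be irreducible, with leading eigenvalue $s>0$ and
corresponding left and right eigenvectors $\bu$ and $\tu$.

For processes without immigration, Kyprianou, Palau and Ren
\cite[Theorems 1.3 and 1.4]{KPR} established the $x\log x$ criterion by a spine
decomposition.
They proved the almost sure convergence of $\ee^{-st}\bX_t$ first along lattices
$t=n\delta$, and then controlled the process between lattice points.

For processes with immigration, Barczy, Palau and Pap
\cite[Theorems 3.1, 3.3 and 3.4]{BPP} obtained the almost sure, $L_1$- and
$L_2$-behavior of $\ee^{-st}\bX_t$.
They did the same for $\ee^{-\lambda t}\bv^\top\bX_t$, where $\bv$ is a left eigenvector
whose eigenvalue satisfies $\Re\lambda>s/2$.
Their proof runs three rounds of stochastic estimates: for the projections, for the
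increments over $[t,t+T]$, and for the oscillations between lattice points.
The degenerate case is reduced, by an identity in law, to the result of \cite{KPR}, and
so depends on the spine decomposition.
We know of no other proof of their full statement.

For general type spaces, Palau and Yang \cite{PY} proved a strong law for superprocesses
under a moment condition of order greater than one, and Bansaye, Berah and Cloez
\cite{BBC} proved one for particle systems under a condition of $x\log x$ type.
Both papers reach continuous time through discrete time.

Here we reprove the three theorems of \cite{BPP} by studying the discounted noise
\[
 \bZ_t=\bX_0+\int_0^t\ee^{-\lambda\tau}\bigl(\dd\bX_\tau-\tB\bX_\tau\,\dd\tau\bigr).
\]
The projection $\ee^{-\lambda t}\bv^\top\bX_t$ equals $\bv^\top\bZ_t$.
For $\lambda=s$ the argument has three parts.
\begin{itemize}
\item $\bZ$ is a convergent process minus an increasing one, the compensator of the
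large jumps. Since $\bu^\top\bZ_t\geq0$, the compensator is bounded, so $\bZ$ converges.
\item $\ee^{-st}\bX_t$ is $\bZ_t$ plus the convolution of $\bZ$ with an integrable
deterministic kernel. Hence it converges whenever $\bZ$ does, and its supremum is at
most a constant times that of $\bZ$.
\item On a path with a positive limit, finiteness of the compensator is the $x\log x$
condition.
\end{itemize}

Section \ref{sec:CBI} fixes the setting and lists the facts that we quote.
Apart from basic martingale theory and stochastic calculus, these are the equation
\eqref{SDE}, the formula for the mean, and the Perron--Frobenius theorem.
Section \ref{sec:main} gives the theorems and their proofs.
The deterministic convolution lemma is proved in Appendix \ref{app}.

Several ingredients are due to others.
Truncation at the level of the mean growth goes back to Asmussen and Hering \cite{AH76}.
The truncation estimates in Step 1 below are in substance those of \cite{KPR,BPP}; we
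prove them again, and need them only once.
The idea of deducing the $x\log x$ condition from the finiteness of the truncated means
comes from Asmussen's proof for Galton--Watson processes \cite{Asm}; see also
\cite[Chapter II]{AH83}.
Lemma \ref{conv} is a matrix form of the classical Kronecker lemma, and a discrete time
relative of its formula \eqref{kernel} appears in \cite[Section 2.2]{BBC}.
Our contribution is to combine these ideas so that the whole vector $\bZ$ is shown to
converge before any $x\log x$ condition enters.
After that, the almost sure theory is deterministic.
The lattice argument, the spine and the separate reduction to processes without
immigration all disappear.

\section{Multi-type CBI processes}\label{sec:CBI}

We write $\RR_+=[0,\infty)$, $\cU_d=\RR_+^d\setminus\{\bzero\}$,
$x\wedge y=\min\{x,y\}$, $x^+=\max\{x,0\}$ and $\log^+x=(\log x)^+$.
The standard basis is $\be_1,\dots,\be_d$, the identity matrix is $\bI$, and $\|\cdot\|$
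is the Euclidean norm on $\CC^d$ or the induced matrix norm.
A left eigenvector of $\tB$ for the eigenvalue $\lambda$ is a non-zero $\bv\in\CC^d$ with
$\bv^\top\tB=\lambda\bv^\top$.
All limits are taken as $t\to\infty$.

A c\`adl\`ag process $(Y_t)_{t\geq0}$ is called \emph{$L_q$-dominated} if
$\EE\sup_{t\geq0}\|Y_t\|^q<\infty$.
For such a process, almost sure convergence implies $L_q$-convergence.
By Doob's theorems, an $L_2$-bounded martingale converges almost surely and is
$L_2$-dominated.
A process that starts at zero and has integrable total variation on $\RR_+$ converges
almost surely and is $L_1$-dominated.

\begin{Def}
The parameters $(d,\bc,\bbeta,\bB,\nu,\bmu)$ are admissible if $d$ is a positive integer,
$\bc,\bbeta\in\RR_+^d$, the real $d\times d$ matrix $\bB=(b_{i,j})$ is non-negative off
the diagonal, and $\nu$ and the components of $\bmu=(\mu_1,\dots,\mu_d)$ are Borel
measures on $\cU_d$ such that, for every $\ell$,
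\begin{equation}\label{adm}
 \int_{\cU_d}(1\wedge\|\br\|)\,\nu(\dd\br)<\infty,\qquad
 \int_{\cU_d}\Bigl[\|\bz\|\wedge\|\bz\|^2+\sum_{j\ne\ell}(1\wedge z_j)\Bigr]
 \mu_\ell(\dd\bz)<\infty .
\end{equation}
\end{Def}

We always assume that the parameters are admissible and that
\begin{equation}\label{first}
 \EE\|\bX_0\|<\infty,\qquad \int_{\|\br\|\geq1}\|\br\|\,\nu(\dd\br)<\infty .
\end{equation}
Thus $\int\|\br\|\,\nu(\dd\br)<\infty$.
Define $\tB=(\widetilde b_{i,j})$ and $\tbeta$ by
\[
 \widetilde b_{i,j}=b_{i,j}+\int_{\cU_d}(z_i-\delta_{i,j})^+\,\mu_j(\dd\bz),\qquad
 \tbeta=\bbeta+\int_{\cU_d}\br\,\nu(\dd\br).
\]
In \eqref{SDE}, the $(W_{t,\ell})_{t\geq0}$ are standard Wiener processes, and $N_\ell$
and $M$ are Poisson random measures with intensities
$\dd\tau\,\mu_\ell(\dd\bz)\,\dd\theta$ and $\dd\tau\,\nu(\dd\br)$.
These objects and $\bX_0$ are mutually independent, and $\tN_\ell$, $\tM$ are the
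compensated measures.
As in \cite{BPP}, the CBI process with the given parameters is realized as the
c\`adl\`ag $\RR_+^d$-valued strong solution of \eqref{SDE}; see Barczy, Li and Pap
\cite[Theorem 4.6 and Section 5]{BLP}.
By \cite[Lemma 3.4]{BLP}, its mean is
\begin{equation}\label{mean}
 \EE\bX_t=\ee^{t\tB}\EE\bX_0+\int_0^t\ee^{\tau\tB}\tbeta\,\dd\tau .
\end{equation}

To shorten formulas, let
$n_\ell(\dd\tau,\dd\bz)=N_\ell(\dd\tau,\dd\bz,(0,X_{\tau-,\ell}])$.
This point process has compensator $X_{\tau,\ell}\,\dd\tau\,\mu_\ell(\dd\bz)$, and we
write $\tn_\ell$ for its compensated version.
For $\lambda\in\CC$, which we suppress in the notation, define the local martingales
\begin{gather*}
 G^{(\ell)}_t=\int_0^t\ee^{-\lambda\tau}\sqrt{2c_\ell X_{\tau,\ell}}\,\dd W_{\tau,\ell},
 \qquad
 \bH^{(\ell)}_t=\int_0^t\!\int_{\cU_d}\ee^{-\lambda\tau}\bz\,\tn_\ell(\dd\tau,\dd\bz),\\
 \bR_t=\int_0^t\!\int_{\cU_d}\ee^{-\lambda\tau}\br\,\tM(\dd\tau,\dd\br),
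\end{gather*}
and put
\begin{equation}\label{Z}
 \bZ_t=\bX_0+\tbeta\int_0^t\ee^{-\lambda\tau}\,\dd\tau
 +\sum_{\ell=1}^d\bigl(G^{(\ell)}_t\be_\ell+\bH^{(\ell)}_t\bigr)+\bR_t .
\end{equation}

\begin{Lem}\label{discount}
Almost surely, for all $t\geq0$,
\begin{equation}\label{linear}
 \ee^{-\lambda t}\bX_t=\bZ_t+(\tB-\lambda\bI)\int_0^t\ee^{-\lambda\tau}\bX_\tau\,\dd\tau .
\end{equation}
In particular, if $\bv^\top\tB=\lambda\bv^\top$, then
$\ee^{-\lambda t}\bv^\top\bX_t=\bv^\top\bZ_t$.
\end{Lem}

\begin{proof}
By \eqref{SDE}, $\dd\bZ_t=\ee^{-\lambda t}(\dd\bX_t-\tB\bX_t\,\dd t)$.
By the product rule,
$\dd(\ee^{-\lambda t}\bX_t)=\ee^{-\lambda t}(\dd\bX_t-\lambda\bX_t\,\dd t)$.
Subtract and integrate.
\end{proof}

\begin{Def}
Let $s$ be the largest real part of an eigenvalue of $\tB$.
The process is irreducible if $\tB$ is an irreducible matrix (always so for $d=1$), and
it is then supercritical if $s>0$.
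It is trivial if $\bX_0=\bzero$ almost surely and $\tbeta=\bzero$, the latter meaning
that $\bbeta=\bzero$ and $\nu=0$.
\end{Def}

From now on the process is irreducible and supercritical.
We use the Perron--Frobenius theorem in the following form; see, e.g.,
\cite[Appendix A]{BP}.
The number $s$ is a simple eigenvalue of $\tB$, and all other eigenvalues have smaller
real part.
It has left and right eigenvectors $\bu$ and $\tu$ with strictly positive coordinates,
normalized by $\sum_i\widetilde u_i=\bu^\top\tu=1$.
There are $C_1,C_2>0$ such that
\begin{equation}\label{PF}
 \bigl\|\ee^{t(\tB-s\bI)}-\tu\bu^\top\bigr\|\leq C_1\ee^{-C_2t},\qquad t\geq0 .
\end{equation}

Multiplying \eqref{mean} by $\ee^{-st}\bu^\top$ gives
\begin{equation}\label{m}
 \EE(\ee^{-st}\bu^\top\bX_t)=\bu^\top\EE\bX_0+\frac{1-\ee^{-st}}{s}\,\bu^\top\tbeta
 \ \uparrow\ m:=\bu^\top\bigl(\EE\bX_0+s^{-1}\tbeta\bigr).
\end{equation}
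So $m=0$ exactly when the process is trivial, and a trivial process has
$\PP(\bX_t=\bzero)=1$ for every $t$.
It also follows that $\EE X_{t,\ell}\leq C\ee^{st}$, where $C=m/\min_iu_i$.
The compensation formula and the $L_2$-isometry \cite[Chapter II, Section 3]{IW}
therefore give, for a deterministic Borel function $f$,
\begin{align}
 \EE\int_0^\infty\!\!\int_{\cU_d}\|f\|\,\dd n_\ell
 &\leq C\int_{\cU_d}\int_0^\infty\ee^{s\tau}\|f(\tau,\bz)\|\,\dd\tau\,\mu_\ell(\dd\bz),
 \label{L1}\\
 \sup_{t\geq0}\EE\Bigl\|\int_0^t\!\int_{\cU_d}f\,\dd\tn_\ell\Bigr\|^2
 &\leq C\int_{\cU_d}\int_0^\infty\ee^{s\tau}\|f(\tau,\bz)\|^2\,\dd\tau\,\mu_\ell(\dd\bz).
 \label{L2}
\end{align}
The left side of \eqref{L1} is unchanged if $n_\ell$ is replaced by its compensator.
We use \eqref{L2} when its right side is finite, and the integral on the left is then a
martingale.

\section{Main results}\label{sec:main}

For an eigenvalue $\lambda$ of $\tB$ with $\Re\lambda\in(s/2,s]$, consider the condition
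\begin{equation}\tag{$\mathrm M_\lambda$}
 \sum_{\ell=1}^d\int_{\|\bz\|\geq1}g(\|\bz\|)\,\mu_\ell(\dd\bz)<\infty,
 \qquad
 g(x)=\begin{cases}x^{s/\Re\lambda}&\text{if }\lambda\ne s,\\
 x\log x&\text{if }\lambda=s.\end{cases}
\end{equation}
Thus $(\mathrm M_s)$ is the $x\log x$ condition, and every $(\mathrm M_\lambda)$ implies
it.
Our first statement combines Theorems 3.1 and 3.3 of \cite{BPP}.

\begin{Thm}\label{main}
Let $(\bX_t)_{t\geq0}$ be a supercritical irreducible CBI process satisfying
\eqref{first}.
\begin{enumerate}
\item[\rm(i)] There is an integrable random variable $w_{\bu}\geq0$ such that, almost
surely,
\begin{equation}\label{limit}
 \ee^{-st}\bu^\top\bX_t\to w_{\bu}\qquad\text{and}\qquad \ee^{-st}\bX_t\to w_{\bu}\tu .
\end{equation}
\item[\rm(ii)] Let $\bv$ be a left eigenvector of $\tB$ for an eigenvalue $\lambda$ with
$\Re\lambda\in(s/2,s]$, and assume $(\mathrm M_\lambda)$.
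Then $\ee^{-\lambda t}\bv^\top\bX_t$ converges almost surely and in $L_1$ to
\begin{equation}\label{repr}
\begin{aligned}
 w_{\bv}&=\bv^\top\bX_0+\frac{\bv^\top\tbeta}{\lambda}
 +\sum_{\ell=1}^dv_\ell\int_0^\infty\ee^{-\lambda\tau}
  \sqrt{2c_\ell X_{\tau,\ell}}\,\dd W_{\tau,\ell}\\
 &\quad+\sum_{\ell=1}^d\int_0^\infty\!\!\int_{\cU_d}\ee^{-\lambda\tau}\bv^\top\bz\,
  \tn_\ell(\dd\tau,\dd\bz)
 +\int_0^\infty\!\!\int_{\cU_d}\ee^{-\lambda\tau}\bv^\top\br\,\tM(\dd\tau,\dd\br),
\end{aligned}
\end{equation}
and each improper integral converges in both senses.
Moreover, $\EE w_{\bv}=\bv^\top(\EE\bX_0+\lambda^{-1}\tbeta)$, so $\PP(w_{\bv}=0)<1$
whenever this number is non-zero.
\item[\rm(iii)] If $(\mathrm M_s)$ holds, then both limits in \eqref{limit} hold in
$L_1$, and $\PP(w_{\bu}=0)=1$ if and only if the process is trivial.
\item[\rm(iv)] If $(\mathrm M_s)$ fails, then $\PP(w_{\bu}=0)=1$.
Unless the process is trivial, neither $\ee^{-st}\bu^\top\bX_t$ nor $\ee^{-st}\bX_t$
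then converges in $L_1$.
\end{enumerate}
\end{Thm}

\begin{proof}
\emph{Step 1: truncation.}
Fix an eigenvalue $\lambda$ with $a:=\Re\lambda\in(s/2,s]$, and put $p=s/a\in[1,2)$.
If $p>1$, assume $(\mathrm M_\lambda)$.
If $p=1$, that is, if $\lambda=s$, assume nothing further.
In both cases, using \eqref{adm},
\begin{equation}\label{p}
 \int_{\cU_d}\bigl(\|\bz\|^2\wedge\|\bz\|^p\bigr)\,\mu_\ell(\dd\bz)<\infty,
 \qquad \ell=1,\dots,d .
\end{equation}
The expected total variation of $\bR$ is at most
$2a^{-1}\int\|\br\|\,\nu(\dd\br)<\infty$.
The martingales $G^{(\ell)}$ are $L_2$-bounded, because It\^o's isometry gives
$\EE|G_t^{(\ell)}|^2\leq2c_\ell C/(2a-s)$.

Since $\int_{\|\bz\|>1}\|\bz\|\,\mu_\ell(\dd\bz)<\infty$, we may separate the large jumps
from their compensator and write
$\bH^{(\ell)}=\bQ^{(\ell)}+\bJ^{(\ell)}-\bK^{(\ell)}$, where
\begin{gather*}
 \bQ^{(\ell)}_t=\int_0^t\!\int_{\|\bz\|\leq\ee^{a\tau}}\ee^{-\lambda\tau}\bz\,
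  \tn_\ell(\dd\tau,\dd\bz),\qquad
 \bJ^{(\ell)}_t=\int_0^t\!\int_{\|\bz\|>\ee^{a\tau}}\ee^{-\lambda\tau}\bz\,
  n_\ell(\dd\tau,\dd\bz),\\
 \bK^{(\ell)}_t=\int_0^t\ee^{-\lambda\tau}X_{\tau,\ell}
  \int_{\|\bz\|>\ee^{a\tau}}\bz\,\mu_\ell(\dd\bz)\,\dd\tau .
\end{gather*}
For $x>0$, direct integration gives
\begin{align}
 \int_0^\infty\ee^{(s-2a)\tau}x^2\one_{\{x\leq\ee^{a\tau}\}}\,\dd\tau
  &=\frac{x^2\wedge x^p}{2a-s},\label{I2}\\
 \int_0^\infty\ee^{s\tau}\one_{\{x>\ee^{a\tau}\}}\,\dd\tau
  &=\frac{(x^p-1)^+}{s}\leq\frac{x^2\wedge x^p}{s},\label{I0}\\
 \int_0^\infty\ee^{(s-a)\tau}x\one_{\{x>\ee^{a\tau}\}}\,\dd\tau
  &=\begin{cases}(x^p-x)^+/(s-a)&\text{if }p>1,\\
    (x\log^+x)/s&\text{if }p=1.\end{cases}\label{I1}
\end{align}
Put $x=\|\bz\|$ and integrate with respect to $\mu_\ell$.
By \eqref{p}, the first two results are finite.
So \eqref{L2} and \eqref{I2} show that $\bQ^{(\ell)}$ is an $L_2$-bounded martingale.
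Likewise, \eqref{L1} and \eqref{I0} show that $n_\ell$ almost surely has only finitely
many atoms with $\|\bz\|>\ee^{a\tau}$, so $\bJ^{(\ell)}$ is eventually constant.
In view of \eqref{Z},
\begin{equation}\label{ZK}
 \bZ_t+\sum_{\ell=1}^d\bK^{(\ell)}_t\quad\text{converges almost surely to a finite limit.}
\end{equation}
If $(\mathrm M_\lambda)$ holds, then, by \eqref{L1} and \eqref{I1}, both $\bJ^{(\ell)}$
and $\bK^{(\ell)}$ have integrable total variation.
Hence, under $(\mathrm M_\lambda)$,
\begin{equation}\label{dom}
 G^{(\ell)},\ \bH^{(\ell)},\ \bR\ \text{ and }\ \bZ\quad
 \text{converge almost surely and are $L_1$-dominated.}
\end{equation}

\smallskip
\emph{Step 2: proof of} (ii).
By Lemma \ref{discount}, $\ee^{-\lambda t}\bv^\top\bX_t=\bv^\top\bZ_t$.
By \eqref{dom} we may pass to the limit in each term of \eqref{Z}, almost surely and in
$L_1$, and this gives \eqref{repr}.
The local martingales in \eqref{Z} start at zero and are $L_1$-dominated, so their limits
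have mean zero.
The formula for $\EE w_{\bv}$ follows.

\smallskip
\emph{Step 3: proof of} (i).
For the rest of the proof $\lambda=s$, so \eqref{ZK} holds with no extra moment
condition.
The coordinates of each $\bK^{(\ell)}$ are now non-negative and non-decreasing.
Since $\bu^\top\bZ_t=\ee^{-st}\bu^\top\bX_t\geq0$, we have
\[
 \sum_{\ell=1}^d\bu^\top\bK^{(\ell)}_t
 \leq\bu^\top\Bigl(\bZ_t+\sum_{\ell=1}^d\bK^{(\ell)}_t\Bigr).
\]
The right side converges by \eqref{ZK}, and all coordinates of $\bu$ are positive.
Therefore, almost surely,
\begin{equation}\label{Kfinite}
 \bK^{(1)}_t,\dots,\bK^{(d)}_t\quad\text{have finite limits.}
\end{equation}
By \eqref{ZK} again, $\bZ_t$ converges almost surely to a finite limit $\bZ_\infty$.
Because of \eqref{linear} and \eqref{PF}, Lemma \ref{conv} applies path by path with
$\bA=\tB-s\bI$ and $\bP=\tu\bu^\top$.
It yields, for a deterministic constant $\kappa$, almost surely
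\begin{equation}\label{transfer}
 \ee^{-st}\bX_t\to(\bu^\top\bZ_\infty)\,\tu,\qquad
 \sup_{t\geq0}\|\ee^{-st}\bX_t\|\leq\kappa\sup_{t\geq0}\|\bZ_t\| .
\end{equation}
This proves \eqref{limit} with $w_{\bu}=\bu^\top\bZ_\infty\geq0$.
Fatou's lemma and \eqref{m} give $\EE w_{\bu}\leq m<\infty$.

\smallskip
\emph{Step 4: proof of} (iii).
By \eqref{dom} and \eqref{transfer}, $\ee^{-st}\bX_t$ is $L_1$-dominated, so
\eqref{limit} holds in $L_1$.
Then $\EE w_{\bu}=m$, which vanishes exactly when the process is trivial.

\smallskip
\emph{Step 5: proof of} (iv).
Suppose that $\PP(w_{\bu}>0)>0$.
Choose one sample point at which $w_{\bu}>0$ and both \eqref{limit} and \eqref{Kfinite}
hold.
For each $\ell$, put
\[
 h_\ell(\tau)=\int_{\|\bz\|>\ee^{s\tau}}\|\bz\|\,\mu_\ell(\dd\bz)\leq h_\ell(0)<\infty .
\]
As $\|\bz\|\leq z_1+\dots+z_d$ on $\cU_d$, adding up the coordinates of
$\bK^{(\ell)}_\infty$ shows that
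\[
 \int_0^\infty\ee^{-s\tau}X_{\tau,\ell}\,h_\ell(\tau)\,\dd\tau<\infty .
\]
The factor $\ee^{-s\tau}X_{\tau,\ell}$ tends to $w_{\bu}\widetilde u_\ell>0$, and
$h_\ell$ is bounded, so $h_\ell$ is integrable on $\RR_+$.
By \eqref{I1},
\[
 \frac1s\int_{\cU_d}\|\bz\|\log^+\|\bz\|\,\mu_\ell(\dd\bz)
 =\int_0^\infty h_\ell(\tau)\,\dd\tau<\infty
\]
for every $\ell$, which is $(\mathrm M_s)$.
Consequently, if $(\mathrm M_s)$ fails, then $w_{\bu}=0$ almost surely.
In that case $L_1$-convergence of either process in \eqref{limit} would give
$\EE(\ee^{-st}\bu^\top\bX_t)\to0$.
By \eqref{m} this means $m=0$, so the process would be trivial.
\end{proof}

\begin{Rem}
The proof gives two further facts.
Under $(\mathrm M_s)$ we have $\EE\sup_{t\geq0}\ee^{-st}\|\bX_t\|<\infty$.
Also, by Steps 1 and 3, the representation \eqref{repr} of $w_{\bu}$ remains valid when
$(\mathrm M_s)$ fails, with the integrals converging almost surely.
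Step 3 depends on the positivity of $\bu$, so it does not address the questions left open
in \cite[Remark 3.2]{BPP} for $\lambda\ne s$.
\end{Rem}

Under second moment conditions no truncation is needed.
The following is Theorem 3.4 of \cite{BPP}.

\begin{Thm}
Let $(\bX_t)_{t\geq0}$ be a supercritical irreducible CBI process with
\[
 \EE\|\bX_0\|^2<\infty,\qquad
 \sum_{\ell=1}^d\int_{\|\bz\|\geq1}\|\bz\|^2\,\mu_\ell(\dd\bz)<\infty,\qquad
 \int_{\|\br\|\geq1}\|\br\|^2\,\nu(\dd\br)<\infty .
\]
If $\bv$ is a left eigenvector of $\tB$ for an eigenvalue $\lambda$ with
$\Re\lambda\in(s/2,s]$, then $\ee^{-\lambda t}\bv^\top\bX_t\to w_{\bv}$ in $L_2$, and the
improper integrals in \eqref{repr} converge in $L_2$.
Furthermore, $\ee^{-st}\bX_t\to w_{\bu}\tu$ in $L_2$.
\end{Thm}

\begin{proof}
The hypotheses imply \eqref{first} and $(\mathrm M_\lambda)$.
By Theorem \ref{main}, all these limits hold almost surely, so it suffices to prove
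$L_2$-domination.
Let $a=\Re\lambda$.
By \eqref{L2} and the isometry for $\tM$,
\[
 \EE\|\bH^{(\ell)}_t\|^2\leq\frac{C}{2a-s}\int_{\cU_d}\|\bz\|^2\,\mu_\ell(\dd\bz),\qquad
 \EE\|\bR_t\|^2\leq\frac1{2a}\int_{\cU_d}\|\br\|^2\,\nu(\dd\br).
\]
Both bounds are finite by \eqref{adm} and the hypotheses.
Thus $\bH^{(\ell)}$ and $\bR$, like $G^{(\ell)}$, are $L_2$-bounded martingales, and
hence $L_2$-dominated.
By \eqref{Z}, so are $\bZ_t$ and $\ee^{-\lambda t}\bv^\top\bX_t=\bv^\top\bZ_t$.
Taking $\lambda=s$ and using \eqref{transfer}, we find that $\ee^{-st}\bX_t$ is
$L_2$-dominated too.
\end{proof}

\appendix
\vspace*{3mm}
\noindent{\bf\Large Appendix}

\section{On a linear integral equation}\label{app}

\begin{Lem}\label{conv}
Let $\bA,\bP\in\RR^{d\times d}$ satisfy $\bA\bP=\bzero$ and
$\|\ee^{t\bA}-\bP\|\leq C_1\ee^{-C_2t}$ for all $t\geq0$, where $C_1,C_2>0$.
Let $\by,\Bf:\RR_+\to\RR^d$ be c\`adl\`ag functions with
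\[
 \by(t)=\Bf(t)+\bA\int_0^t\by(\tau)\,\dd\tau,\qquad t\geq0,
\]
and suppose that $\Bf$ has a finite limit $\Bf(\infty)$.
Then $\by(t)\to\bP\Bf(\infty)$, and $\sup_t\|\by(t)\|\leq\kappa\sup_t\|\Bf(t)\|$ with
$\kappa=1+C_1\|\bA\|/C_2$.
\end{Lem}

\begin{proof}
The function $t\mapsto\ee^{-t\bA}\int_0^t\by(\tau)\,\dd\tau$ is locally absolutely
continuous, with derivative $\ee^{-t\bA}\Bf(t)$ almost everywhere.
Hence $\int_0^t\by(\tau)\,\dd\tau=\int_0^t\ee^{\tau\bA}\Bf(t-\tau)\,\dd\tau$, and so
\begin{equation}\label{kernel}
 \by(t)=\Bf(t)+\int_0^t\bA\ee^{\tau\bA}\Bf(t-\tau)\,\dd\tau .
\end{equation}
The kernel $\bA\ee^{\tau\bA}=\bA(\ee^{\tau\bA}-\bP)$ has norm at most
$C_1\|\bA\|\ee^{-C_2\tau}$, which gives the bound on $\by$.
The kernel is also the derivative of $\ee^{\tau\bA}$, so its integral over $\RR_+$ is
$\bP-\bI$.
Finally, $\Bf$ is bounded, being c\`adl\`ag and convergent.
Dominated convergence in \eqref{kernel} gives
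$\by(t)\to\Bf(\infty)+(\bP-\bI)\Bf(\infty)=\bP\Bf(\infty)$.
\end{proof}

\end{document}
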